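\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\newtheorem{CorollaryX}{Corollary}
\renewcommand{\theCorollaryX}{\Alph{CorollaryX}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\hK}{\hat K}
\newcommand{\id}{\mathit{id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\htop}{\operatorname{h}_{\mathrm{top}}}
\newcommand{\dH}{d_{\scriptscriptstyle H}}

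\begin{document}

\title[Barcode Entropy and Expansivity]{Barcode Entropy and Topological
  Entropy: a Short Proof via Expansivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorems of \c{C}ineli, Ginzburg and
  G\"urel comparing the barcode entropy of a Hamiltonian
  diffeomorphism with its topological entropy. We show that
  expansivity alone traps a low-energy Floer cylinder in a tube around
  its asymptotic orbit. As a consequence, the lower bound by the
  entropy of a hyperbolic set requires neither the crossing energy
  theorem nor an approximation by locally maximal sets. The upper
  bound is reduced to Yomdin's theorem by the area formula in
  coordinate charts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}
In this paper we reprove, by a shorter route, the relations between
barcode entropy and topological entropy discovered by \c{C}ineli,
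Ginzburg and G\"urel, \cite{CGG}. The barcode entropy of a Hamiltonian
diffeomorphism $\varphi$ records how quickly the Floer complex of
$\varphi^k$ acquires bars longer than a fixed threshold. It never
exceeds the topological entropy (Theorem \ref{thm:A} and Corollary
\ref{cor:A}), it is at least the entropy of every hyperbolic set
(Theorem \ref{thm:B}), and on a closed surface the two entropies
coincide (Theorem \ref{thm:C}). We prove all of these results under
their original hypotheses.

The main simplification concerns Theorem \ref{thm:B}, whose proof in
\cite{CGG} has four stages. First, the hyperbolic set $K$ is traded
for a locally maximal one, by means of the variational principle and a
horseshoe approximation theorem from \cite{ACW}. Second, the entropy
of the new set is identified with the growth rate of its periodic
points. Third, the crossing energy theorem of \cite{GG18} confines
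low-energy Floer cylinders to an isolating neighborhood, and a
shadowing argument shows that such cylinders are trivial. Fourth, an
inductive construction in non-Archimedean linear algebra converts this
energy bound into long bars. The recent lecture notes \cite{CGGM26}
also derive the energy bound from a crossing energy theorem for
locally maximal sets, and bounds of this kind underlie the variants of
Theorem \ref{thm:B} in \cite{Ah,CGGM24,GGM,Me}.

Our starting point is to confine a cylinder to a tube around the orbit
to which it is asymptotic, rather than to a neighborhood of $K$. If
cylinders of arbitrarily small energy could reach the boundaries of
such tubes, then in the limit we would find two distinct orbits near
$K$ staying close to each other forever, which expansivity forbids.
This one limit argument replaces both halves of the third stage. It
does not ask $K$ to be locally maximal, so the first stage disappears,
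and a pigeonhole count based on the closing lemma takes the place of
the second. The fourth stage becomes the computation of one dimension
in two bases.

For Theorem \ref{thm:A} the saving is more modest. We keep the idea of
\cite{CGG}, which is to average intersection numbers and then apply
Yomdin's theorem. However, the theory of Lagrangian tomographs and
Crofton's inequality, used in \cite{CGG,CGGM26}, gives way to
translations in coordinate charts.

The statements, and a discussion of what is borrowed from where, are
in Section \ref{sec:key}. Section \ref{sec:prelim} lists the standard
facts we quote and contains the algebraic step. We prove Theorem
\ref{thm:A} in Section \ref{sec:A}, and Theorems \ref{thm:B} and
\ref{thm:C} in Section \ref{sec:BC}.

\section{Key definitions and results}
\label{sec:key}

\subsection{Definitions}
We work in the two settings of \cite{CGG}. In the \emph{relative}
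setting, $(M,\omega)$ is closed or tame at infinity, $L_0$ and $L_1$
are closed, monotone, Hamiltonian isotopic Lagrangian submanifolds
with minimal Maslov number at least $2$, and the ground field $\F$ is
$\F_2$. In the \emph{absolute} setting, $M$ is closed and monotone,
$\F$ is any field, and the Floer complex includes the orbits from all
free homotopy classes. In both settings $\varphi$ is a compactly
supported Hamiltonian $C^\infty$-diffeomorphism of $M$.

We write $b_\eps(L,L')$ and $b_\eps(\varphi)$ for the number of bars
longer than $\eps>0$, infinite bars included, in the Lagrangian and
Hamiltonian Floer complexes; see Section \ref{sec:floer}. Logarithms
are to base $2$, and $\log^+a:=\log\max\{a,1\}$.

\begin{Definition}[Barcode Entropy, \cite{CGG}]
  Set
  \[
    \hbar_\eps(\varphi;L_0,L_1):=\limsup_{k\to\infty}
    \frac{\log^+b_\eps\big(L_0,\varphi^k(L_1)\big)}{k},
    \quad
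    \hbar_\eps(\varphi):=\limsup_{k\to\infty}
    \frac{\log^+b_\eps(\varphi^k)}{k}.
  \]
  These quantities can only grow as $\eps$ decreases. Their limits as
  $\eps\searrow0$ are the \emph{relative barcode entropy}
  $\hbar(\varphi;L_0,L_1)$ and the \emph{absolute barcode entropy}
  $\hbar(\varphi)$.
\end{Definition}

\subsection{Main results}
The following statements are due to \cite{CGG}, and we keep their
lettering. The first one is given in its version for pairs,
\cite[Thm.\ 5.1]{CGG}; the case $L_0=L_1$ is \cite[Thm.\ A]{CGG}.

\begin{TheoremX}
  \label{thm:A}
  In the relative setting,
  $\hbar(\varphi;L_0,L_1)\leq\htop(\varphi)$.
\end{TheoremX}

When $M$ is open, $\htop(\varphi)$ stands for the entropy of $\varphi$
on any compact set containing its support.

\begin{CorollaryX}
  \label{cor:A}
  In the absolute setting, $\hbar(\varphi)\leq\htop(\varphi)$.
\end{CorollaryX}

A compact invariant set $K$ is \emph{hyperbolic} if $TM|_K$ is the sum
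of two invariant subbundles, one uniformly contracted by $D\varphi$
and the other by $D\varphi^{-1}$. We do not assume that $K$ is locally
maximal.

\begin{TheoremX}
  \label{thm:B}
  In the absolute setting, for every hyperbolic set $K$ of $\varphi$
  there exists $\eps>0$ such that
  \[
    \hbar(\varphi)\geq\hbar_\eps(\varphi)\geq\htop(\varphi|_K).
  \]
\end{TheoremX}

The middle term is a small by-product of our proof: since $K$ is not
approximated by other sets, a single threshold $\eps$ captures all of
its entropy.

\begin{TheoremX}
  \label{thm:C}
  If $M$ is a closed surface, then $\hbar(\varphi)=\htop(\varphi)$.
\end{TheoremX}

\subsection{Discussion and further remarks}

\begin{Remark}[What is quoted]
  No lemma of \cite{CGG} or of its sequels is used. From Floer theory
  we take the construction of the barcode, its Hofer stability and
  compactness in the absence of bubbling. Beyond that, Theorem
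  \ref{thm:B} needs only expansivity and the closing lemma. As in
  \cite{CGG}, Theorem \ref{thm:A} rests on Yomdin's theorem, and
  Theorem \ref{thm:C} also on Katok's. We do not simplify these two
  classical results.
\end{Remark}

\begin{Remark}[Origins of the arguments]
  The plan of obtaining long bars from periodic orbits with a uniform
  energy gap comes from \cite{CGG}, as does the statement of Lemma
  \ref{lem:algebra}; see \cite[Prop.\ 3.8]{CGG}. Our proof of that
  lemma reads bar lengths as torsion exponents, a viewpoint found in
  \cite{FOOO,UZ}. The first period-independent energy bound, for the
  iterates of one hyperbolic orbit, is in \cite{GG14}. Extracting an
  entire orbit from cylinders of vanishing energy is the mechanism of
  the crossing energy theorem; see \cite{GG18} and \cite[Rmk.\
  6.5]{CGG}. Expansivity enters the shadowing step of \cite[Prop.\
  6.3]{CGG}, and in \cite[Thm.\ D]{GGM} it replaces hyperbolicity for
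  locally maximal sets of geodesic flows. What Lemma \ref{lem:barrier}
  adds is that the limit is taken relative to a varying orbit, which
  makes local maximality and shadowing unnecessary. Lemma
  \ref{lem:count} is a variant of Bowen's periodic orbit count,
  \cite[Thm.\ 18.5.1]{KH}, proved with the familiar last-visit
  decomposition of a path. Finally, Proposition \ref{prop:volume} is
  implicit in \cite[Sect.\ 5.2]{CGG}, and the averaging behind it goes
  back to Arnold, \cite{Ar}.
\end{Remark}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions and notation}
The map $\varphi$ is the time-one map of a Hamiltonian $H$ which is
$1$-periodic in time, with vector field $X_H$. The Hofer distance, for
diffeomorphisms and for Lagrangian submanifolds, is denoted by $\dH$.
We fix a compatible almost complex structure $J_0$ and measure
distances $d$ and volumes in the metric $\omega(\cdot,J_0\cdot)$.

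For $\varphi^k$ we use pairs $(G,J)$ consisting of a Hamiltonian and a
compatible almost complex structure, both $k$-periodic in time.
Closeness of $(G,J)$ to $(H,J_0)$ refers to the uniform $C^2$-norm on
$\R\times M$. A \emph{Floer cylinder} is a solution
$u\colon\R\times\R/k\Z\to M$ of
\begin{equation}
  \label{eq:floer}
  \p_su+J_t(u)\big(\p_tu-X_G(t,u)\big)=0
\end{equation}
with finite energy $E(u):=\iint|\p_su|_J^2\,ds\,dt$. When all
$k$-periodic orbits of $G$ are non-degenerate, $u(s,\cdot)$ converges
to such orbits as $s\to\pm\infty$; we call them the \emph{ends} of
$u$. If the two ends coincide, then $u$ closes up to a torus and
$E(u)=|\int u^*\omega|$ by Stokes' theorem. On a closed monotone
manifold, arbitrarily close to $(H,J_0)$ there are pairs which are
\emph{regular}, i.e., for which $G$ is non-degenerate and the Floer
complex is defined; see \cite{FHS,Sa}.

\subsection{Floer complex and barcodes}
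\label{sec:floer}
Let $\Lambda_0$ be the ring of series $\sum f_jT^{a_j}$ with
$f_j\in\F$, $a_j\geq0$ and $a_j\to\infty$. The Floer complex $\CC$ of
a regular pair is the free $\Lambda_0$-module on the $k$-periodic
orbits of $G$, with differential
\[
  \p x=\sum_u\pm\,T^{E(u)}\,y_u .
\]
The sum runs over the rigid Floer cylinders $u$ starting at $x$, all
of which have $E(u)>0$, and $y_u$ is the other end of $u$. For
transverse $L$ and $L'$, one uses intersection points and holomorphic
strips instead; see \cite{Oh,Us}. We need three standard facts.

\smallskip\noindent\textbf{(F1) Normal form}, \cite[Sects.\ 2--3]{UZ}.
\emph{The module $\CC$ has a basis $\{\alpha_i,\eta_j,\gamma_j\}$ such
  that $\p\alpha_i=\p\eta_j=0$ and $\p\gamma_j=T^{\beta_j}\eta_j$.}

\smallskip By definition, the barcode has an infinite bar for each
$\alpha_i$ and a bar of length $\beta_j$ for each pair
$(\eta_j,\gamma_j)$. In particular, $b_\eps$ is at most the number of
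generators. This is the barcode used in \cite{CGG}. Indeed,
multiplying every capped generator there by a power of $T$, so that
its action becomes zero, identifies $\CC$ with the subcomplex of
chains of non-positive action. The same rescaling turns a singular
value decomposition into a basis as in (F1). In the degenerate case,
$b_\eps$ is defined as the lower limit over non-degenerate,
$C^\infty$-small Hamiltonian perturbations.

\smallskip\noindent\textbf{(F2) Stability}, \cite{KS,Us,UZ}. \emph{If
  $\dH(L',L'')<\eps/4$, then $b_\eps(L,L')\leq b_{\eps/2}(L,L'')$.
  If $\dH(\psi,\psi')<\eps/4$, then
  $b_\eps(\psi)\leq b_{\eps/2}(\psi')$.}

\smallskip The degenerate case of (F2) follows from the non-degenerate
one by taking lower limits.

\smallskip\noindent\textbf{(F3) Compactness}, \cite[Sect.\ 1.5]{Sa},
\cite[Chap.\ 4]{MS}. \emph{Let $M$ be closed, and let
  $u_i\colon\R^2\to M$ solve \eqref{eq:floer} for pairs
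  $(G_i,J_i)\to(H,J_0)$. Suppose that the energy of $u_i$ over every
  compact set tends to zero. Then a subsequence converges locally
  uniformly to a map $(s,t)\mapsto z(t)$, where $z$ is an integral
  curve of $X_H$.}

\smallskip Let us recall why. If $|du_i|$ were unbounded on a compact
set, the usual rescaling would produce a non-constant holomorphic
plane of zero energy, which is absurd. Hence the Arzel\`a--Ascoli
theorem applies. Both $\p_su_i$ and $\p_tu_i-X_{G_i}$ tend to zero in
$L^2_{\mathrm{loc}}$, so the limit has the stated form.

\subsection{From isolated orbits to long bars}
Call a generator of $\CC$ \emph{$\eps$-isolated} if it is not an end
of any Floer cylinder $u$ with $0<E(u)\leq\eps$.

\begin{Lemma}
  \label{lem:algebra}
  If $\CC$ has $p$ generators which are $\eps$-isolated, then it has
  at least $p/2$ bars longer than $\eps$.
\end{Lemma}

\begin{proof}
  Let $R$ be the quotient of $\Lambda_0$ by the ideal of series all of
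  whose exponents exceed $\eps$. Then $\dim_\F T^\eps R=1$. We compute
  \[
    \mu:=\dim_\F\,T^\eps H\big(\CC\otimes_{\Lambda_0}R\big)
  \]
  in two bases, using that this quantity is additive under direct
  sums.

  In the basis of orbits, the row and the column of $\p$ belonging to
  an $\eps$-isolated generator vanish over $R$. Such generators thus
  span a direct summand $R^p$ with zero differential, and $\mu\geq p$.

  In the basis from (F1), an infinite bar contributes $1$ to $\mu$,
  and a finite bar longer than $\eps$ contributes $2$. A bar of length
  $\beta\leq\eps$ contributes nothing. Indeed, if $a\eta+c\gamma$ is a
  cycle over $R$, then $T^\beta c=0$, and hence
  \[
    T^\eps(a\eta+c\gamma)=T^\eps a\eta=\p\big(T^{\eps-\beta}a\gamma\big).
  \]
  Therefore, $p\leq\mu\leq2b_\eps$.
\end{proof}

\subsection{Results from dynamics}
Let $f$ be a $C^\infty$-diffeomorphism of a closed manifold. A set is
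\emph{$(\ell,\sigma)$-separated} if the orbits of any two of its
points are more than $\sigma$ apart at one of the times
$0,\dots,\ell-1$. The entropy $\htop(f|_K)$ is the limit, as
$\sigma\searrow0$, of the upper exponential growth rate in $\ell$ of
the largest cardinality of such a subset of $K$. In (D1) and (D2)
below, $K$ is a hyperbolic set of $f$.

\smallskip\noindent\textbf{(D1) Expansivity}, \cite[Prop.\ 6.4.6 and
Cor.\ 6.4.10]{KH}. \emph{There exist a compact neighborhood $U$ of $K$
  and $\delta_0>0$ such that the set $\bigcap_{j\in\Z}f^j(U)$ is
  hyperbolic, and two of its points $v$ and $w$ coincide whenever
  $d(f^jv,f^jw)<\delta_0$ for all $j\in\Z$.}

\smallskip\noindent\textbf{(D2) Closing lemma}, \cite[Thm.\
6.4.15]{KH}. \emph{For every $\sigma>0$ there exists $\theta>0$ with
  the following property. If $v\in K$, $m\geq1$ and
  $d(f^mv,v)<\theta$, then some fixed point $w$ of $f^m$ satisfies
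  $d(f^jv,f^jw)<\sigma$ for $0\leq j\leq m$.}

\smallskip\noindent\textbf{(D3) Yomdin's theorem}, \cite{Yo}.
\emph{For every closed $C^\infty$-submanifold $Y$,}
\[
  \limsup_{k\to\infty}\frac{\log^+\vol\big(f^k(Y)\big)}{k}\leq\htop(f).
\]

\noindent\textbf{(D4) Katok's theorem}, \cite{Ka}; see also
\cite[Thm.\ S.5.9]{KH} and \cite[Sect.\ 15.4]{BP}. \emph{On a surface,
  if $\htop(f)>0$, then $\htop(f)$ is the supremum of $\htop(f|_K)$
  over the hyperbolic sets $K$ of $f$.}

\smallskip Statement (D3) also holds for a compactly supported $f$ on
an open manifold. To see this, enclose $Y$ and the support of $f$ in
the interior of a compact domain with smooth boundary, and extend $f$
by the identity to the double of that domain.

\section{From long bars to topological entropy}
\label{sec:A}
In this section we prove Theorem \ref{thm:A} and Corollary
\ref{cor:A}.

\subsection{Long bars and volume}

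\begin{Proposition}
  \label{prop:volume}
  Let $L=L_0$ be as in the relative setting, and let $\eps>0$. There
  exists a constant $C_\eps$ such that
  $b_\eps(L,L')\leq C_\eps\vol(L')$ for all $L'$ Hamiltonian isotopic
  to $L$.
\end{Proposition}

\begin{proof}
  Identify a neighborhood of $L$ symplectically with a small open disk
  bundle $W\subset T^*L$, the identification extending beyond the
  closure of $W$. Let $n=\dim L$. Choose an open cover $V_1,\dots,V_m$
  of $L$ and smooth maps $g_j\colon L\to\R^n$ such that $g_j$ is a
  coordinate system near the closure of $V_j$. For
  $s=(s_1,\dots,s_m)$ in the cube $Q=([-r,r]^n)^m$, let $L_s$ be the
  graph of $df_s$, where $f_s=\sum_j\langle s_j,g_j\rangle$.

  Fix $r>0$ so small that every $L_s$ lies in $W$ and equals
  $\psi_s(L)$, where $\psi_s$ is generated by a cut-off of the
  pull-back of $\pm f_s$ to $W$ and has Hofer norm less than $\eps/4$.
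  If $L_s$ is transverse to $L'$, then (F2) gives
  \begin{equation}
    \label{eq:count}
    b_\eps(L,L')\leq b_{\eps/2}\big(L,\psi_s^{-1}(L')\big)
    \leq|L_s\cap L'|.
  \end{equation}

  Now fix $j$ and all $s_i$ with $i\neq j$. In the canonical
  coordinates $(q,p)$ induced by $g_j$ on $W_j:=W\cap T^*V_j$, varying
  $s_j$ just translates $L_s$ in $p$. That is, $L_s\cap W_j$ is the
  level $F=s_j$ of the submersion
  \[
    F\colon W_j\to\R^n,\qquad
    F(q,p)=p-\sum_{i\neq j}\p_q\langle s_i,g_i(q)\rangle .
  \]
  We have $\|DF\|\leq C$, with $C$ independent of $j$ and $s\in Q$.
  Apply Sard's theorem and the area formula to the restriction of $F$
  to the $n$-manifold $L'\cap W_j$. The former shows that $L_s$ is
  transverse to $L'$ in $W_j$ for almost all $s_j$, and the latter
  that
  \[
    \int_{[-r,r]^n}|L_s\cap L'\cap W_j|\,ds_j\leq C^n\vol(L').
  \]
  Integrate over the remaining $s_i$ and sum over $j$. (Transversality
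  is an open condition on $s$, and the counts are lower semicontinuous
  where it holds, so Fubini's theorem applies.) We find that
  \eqref{eq:count} holds for almost all $s\in Q$, and that the mean of
  its right-hand side over $Q$ is at most $m(C/2r)^n\vol(L')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A} and Corollary \ref{cor:A}}
Apply Proposition \ref{prop:volume} to $L'=\varphi^k(L_1)$. By (D3),
$\hbar_\eps(\varphi;L_0,L_1)\leq\htop(\varphi)$ for every $\eps>0$,
which is Theorem \ref{thm:A}.

For the corollary, let $L$ be the diagonal in
$(M\times M,-\omega\oplus\omega)$ and let
$L'=(\id\times\varphi)^k(L)$ be the graph of $\varphi^k$. Floer theory
entered the proof of the proposition only through \eqref{eq:count},
and we check that inequality over an arbitrary field. For small $r$,
each $L_s$ is the graph of a symplectomorphism $\chi_s$ of $M$. The
Lagrangian isotopy $L_{ts}$, $t\in[0,1]$, is exact, so $\chi_{ts}$ is
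a Hamiltonian isotopy, and its Hofer length tends to zero with $r$.
The transverse intersections of $L_s$ and $L'$ correspond to the
non-degenerate fixed points of $\chi_s^{-1}\varphi^k$. Hence, when
$L_s$ is transverse to $L'$, (F2) yields
\[
  b_\eps(\varphi^k)\leq b_{\eps/2}(\chi_s^{-1}\varphi^k)\leq|L_s\cap L'|.
\]
Averaging as before, $b_\eps(\varphi^k)\leq C_\eps\vol(L')$. By (D3),
$\hbar(\varphi)\leq\htop(\id\times\varphi)=\htop(\varphi)$. \qed

\section{From hyperbolic sets to barcode entropy}
\label{sec:BC}
We now turn to Theorems \ref{thm:B} and \ref{thm:C}. Throughout this
section we are in the absolute setting.

\subsection{Tubes, energy and the proof of Theorem \ref{thm:B}}

\subsubsection{Setting}
Let $K$ be a hyperbolic set of $\varphi$, and let $U$ and $\delta_0$
be as in (D1). Fix a positive $\delta<\delta_0$, smaller than the
injectivity radius of $M$ and such that the closed
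$2\delta$-neighborhood of $K$ lies in $U$. Let $\hK$ be the set of
points whose entire orbit stays within distance $\leq\delta$ of
$K$. This set is compact and invariant, and by (D1) it is hyperbolic.
Furthermore, for $v\in\hK$ and any $w\in M$,
\begin{equation}
  \label{eq:exp}
  d(\varphi^jv,\varphi^jw)\leq\delta\ \text{ for all }j\in\Z
  \quad\Longrightarrow\quad v=w,
\end{equation}
because both orbits then lie in $U$.

Let $P_k$ be the set of fixed points of $\varphi^k$ in $\hK$. They are
hyperbolic, hence non-degenerate, and so $P_k$ is finite. We identify
each of them with the $k$-periodic orbit $x\colon\R/k\Z\to M$ of $H$
starting at it. For two loops of period $k$, set
\[
  \rho(z,x):=\max_t d\big(z(t),x(t)\big).
\]
The \emph{tube} around $x$ is the set of loops $z$ with
$\rho(z,x)\leq\delta$.

\subsubsection{Energy gap}
The next lemma is the heart of the proof. It says that a cylinder of
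low energy cannot touch the boundary of a tube.

\begin{Lemma}
  \label{lem:barrier}
  There exists $\eps>0$ with the following property for all $k\geq1$.
  If $(G,J)$ is $k$-periodic and $\eps$-close to $(H,J_0)$, and $u$ is
  a Floer cylinder for $(G,J)$ with $E(u)\leq\eps$, then
  \[
    \rho\big(u(s,\cdot),x\big)\neq\delta
    \quad\text{for all $s\in\R$ and $x\in P_k$.}
  \]
\end{Lemma}

\begin{proof}
  Otherwise, for each $\eps=1/i$ we have a counterexample $k_i$,
  $(G_i,J_i)$, $u_i$, $s_i$, $x_i$. Regard all these objects as
  defined for $t\in\R$. Translating in $s$, we may assume that
  $s_i=0$. Translating all of them in $t$ by an integer, we may also
  assume that the maximum defining $\rho\big(u_i(0,\cdot),x_i\big)$ is
  attained at some $t_i\in[0,1]$. This translation does not affect
  $(H,J_0)$, and it keeps $x_i(0)$ in $\hK$.

  Since $k_i\geq1$, the energy of $u_i$ over the strip $|t|\leq N$ is
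  at most $2N/i$ for every integer $N\geq1$, so (F3) applies. After
  passing to a subsequence, $t_i\to t_*$, and $u_i(0,\cdot)$ and $x_i$
  converge locally uniformly to integral curves $z$ and $x$ of $X_H$,
  with $x(0)\in\hK$. In the limit,
  \[
    d\big(z(t),x(t)\big)\leq\delta\ \text{ for all }t\in\R
    \quad\text{and}\quad
    d\big(z(t_*),x(t_*)\big)=\delta .
  \]
  By \eqref{eq:exp}, the inequality forces $z(0)=x(0)$, and so $z=x$.
  This contradicts the equality.
\end{proof}

\begin{Proposition}
  \label{prop:bars}
  With $\eps$ as in Lemma \ref{lem:barrier},
  $b_{\eps/2}(\varphi^k)\geq|P_k|/2$ for all $k\geq1$.
\end{Proposition}

\begin{proof}
  Fix $k$. By \eqref{eq:exp}, each $x\in P_k$ is the only $k$-periodic
  orbit of $H$ in its tube. It is non-degenerate and the tube is
  closed. Hence, by the implicit function theorem and compactness, for
  $G$ sufficiently close to $H$ the tube contains exactly one
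  $k$-periodic orbit $x'$ of $G$, and $\rho(x',x)<\delta/2$. The
  orbits $x'$ are pairwise distinct, since distinct elements of $P_k$
  are more than $\delta$ apart with respect to $\rho$. Choose a
  regular pair $(G,J)$, $\eps$-close to $(H,J_0)$, for which this
  holds and whose time-$k$ map $\psi$ satisfies
  $\dH(\psi,\varphi^k)<\eps/4$.

  We claim that every $x'$ is $\eps$-isolated. Let $u$ be a Floer
  cylinder with $E(u)\leq\eps$ and with $x'$ as one of its ends. The
  continuous function $s\mapsto\rho\big(u(s,\cdot),x\big)$ is less
  than $\delta$ near that end, and by Lemma \ref{lem:barrier} it never
  equals $\delta$. Thus all loops $u(s,\cdot)$ lie in the tube around
  $x$. So does the other end, which must therefore be $x'$ as well.
  Now $u$ closes up to a torus, and the shortest geodesics from
  $u(s,t)$ to $x(t)$ contract this torus onto the loop $x$. Hence
  $E(u)=|\int u^*\omega|=0$, which proves the claim.

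  By (F2) and Lemma \ref{lem:algebra},
  $b_{\eps/2}(\varphi^k)\geq b_\eps(\psi)\geq|P_k|/2$.
\end{proof}

\subsubsection{Counting periodic orbits}
The set $K$ itself need not contain periodic points, but $\hK$ has
enough of them.

\begin{Lemma}
  \label{lem:count}
  We have
  $\displaystyle\htop(\varphi|_K)\leq
  \limsup_{k\to\infty}\frac{\log^+|P_k|}{k}$.
\end{Lemma}

\begin{proof}
  Let $a$ be any number greater than the right-hand side; in
  particular, $a>0$. Fix $\sigma\in(0,\delta)$ and take $\theta$ from
  (D2). Partition $K$ into $N$ cells of diameter less than
  $\min\{\theta,\sigma\}$. Choose $C\geq N$ such that
  $|P_m|\leq C2^{am}$ for all $m\geq1$.

  Cut each orbit segment $v,\varphi v,\dots,\varphi^{\ell-1}v$ in $K$
  into consecutive blocks by the following rule: a block begins at the
  first point not yet used, and it ends at the segment's last visit to
  the cell of that point. Different blocks begin in different cells,
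  so there are at most $N$ blocks. There are thus at most $\ell^N$
  possibilities for the set of times at which the blocks end.

  Next we label the blocks. Consider one with $m+1$ points. If $m=0$,
  label it by its cell. If $m\geq1$, its first and last points share a
  cell, so by (D2) it is $\sigma$-shadowed by the orbit of a fixed
  point of $\varphi^m$. That point lies in $P_m$ because
  $\sigma<\delta$, and we take it as the label. In both cases there
  are at most $C2^{am}$ possible labels.

  Two segments with the same cuts and the same labels are within
  $2\sigma$ of each other at all times $0,\dots,\ell-1$. Consequently,
  an $(\ell,2\sigma)$-separated subset of $K$ has at most
  $\ell^NC^N2^{a\ell}$ points. Letting $\ell\to\infty$ and then
  $\sigma\to0$, we obtain $\htop(\varphi|_K)\leq a$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:B}}
By Proposition \ref{prop:bars} and Lemma \ref{lem:count},
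\[
  \hbar(\varphi)\geq\hbar_{\eps/2}(\varphi)
  \geq\limsup_{k\to\infty}\frac{\log^+|P_k|}{k}
  \geq\htop(\varphi|_K).
\]
This is the theorem, with $\eps/2$ as the threshold. \qed

\subsection{Proof of Theorem \ref{thm:C}}
A closed surface is monotone, so
$0\leq\hbar(\varphi)\leq\htop(\varphi)$ by Corollary \ref{cor:A}. When
$\htop(\varphi)>0$, Theorem \ref{thm:B} and (D4) give
\[
  \hbar(\varphi)\geq\sup_K\htop(\varphi|_K)=\htop(\varphi),
\]
where the supremum is over all hyperbolic sets of $\varphi$. \qed

\end{document}
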